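\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\psn}{psn}

\title{The Planar Slope Number of Planar 3-Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{planar slope number} of a planar graph is the least number of edge slopes in a planar straight-line drawing of the graph. Computing it is NP-hard for graphs of maximum degree four. For connected 3-graphs (graphs of maximum degree at most three) other than $K_4$, four slopes always suffice, and whether two suffice can be tested in linear time. We settle the remaining case of three slopes. We prove that a plane 3-graph has a drawing with three slopes if and only if, on every cycle $C$, at most $2|C|-6$ vertices have an edge inside $C$. The same condition characterizes angular resolution at least $60^\circ$. It follows that the planar slope number of a connected planar 3-graph, and the minimum number of bends of a three-slope drawing over all its embeddings, can be computed in linear time. It also follows that three slopes suffice for every biconnected planar 3-graph with more than twenty vertices. The proofs combine rectangular drawings, a substitution technique based on equilibrium stresses, and the re-rooting of a decomposition tree.
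\end{abstract}

\section{Introduction}\label{se:intro}

The number of edge slopes is a standard measure of the visual complexity of a graph drawing. The \emph{planar slope number} $\psn(G)$ of a planar graph $G$ is the minimum of this number over all planar straight-line drawings of $G$. Answering a question of Dujmovi\'c, Eppstein, Suderman, and Wood~\cite{desw}, Keszegh, Pach, and P\'alv\"olgyi~\cite{kpp} showed that $\psn(G)$ is bounded by a function of the maximum degree. Its exact value is hard to find. Hoffmann~\cite{hoffmann} proved that computing it is hard for the existential theory of the reals. By a result of Garg and Tamassia~\cite{gt}, deciding whether $\psn(G)\le 2$ is already NP-complete for graphs of maximum degree four.

This leaves the graphs of maximum degree at most three, called \emph{3-graphs}. Di Giacomo, Liotta, and Montecchiani~\cite{dlm} proved that every connected planar 3-graph with at least five vertices has planar slope number at most four, and that this bound is worst-case optimal; see~\cite{mp} for drawings with crossings. Drawings with two slopes are, up to a linear map, orthogonal drawings without bends. Rahman, Nishizeki, and Naznin~\cite{rnn} characterized the 3-graphs that have such a drawing with a given embedding. When the embedding is free, the question is decided in linear time by the bend-minimization algorithm of Didimo, Liotta, Ortali, and Patrignani~\cite{dlop}.

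The complexity of the planar slope number of 3-graphs therefore depends on three-slope drawings, whose study goes back to the hexagonal grid drawings of Kant~\cite{kant}. Every triconnected cubic plane graph can be drawn with three slopes if up to three external edges may bend or use other slopes~\cite{desw,kant}. Kant also claimed that three slopes and one bent edge suffice for all plane 3-graphs, but Dujmovi\'c et al.~\cite{desw} gave plane 3-graphs that need linearly many bends. To our knowledge, neither a characterization of the 3-graphs with a planar three-slope drawing nor a polynomial-time test was known, even for triconnected cubic graphs.

\myparagraph{Contribution.} We give both. Let $C$ be a cycle of a plane graph. A vertex of $C$ has \emph{weight} one if it is incident to an edge inside $C$, and weight two otherwise. The \emph{weight of $C$} is the sum of the weights of its vertices.

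\begin{theorem}\label{th:main}
For a plane 3-graph $G$ the following are equivalent.
\begin{itemize}
\item[(a)] $G$ has an embedding-preserving straight-line drawing with at most three slopes.
\item[(b)] $G$ has an embedding-preserving straight-line drawing in which any two edges with a common end-vertex form an angle of at least $60^\circ$.
\item[(c)] Every cycle of $G$ has weight at least six.
\end{itemize}
\end{theorem}

For example, a triconnected cubic plane graph can be drawn with three slopes exactly when its external face has at least six vertices. In the variable embedding setting we obtain the following.

\begin{theorem}\label{th:algo}
Let $G$ be a connected $n$-vertex planar 3-graph. In $O(n)$ time one can compute:
\begin{itemize}
\item[(i)] the planar slope number of $G$;
\item[(ii)] the minimum number of bends of a planar polyline drawing of $G$ with three slopes, together with the embedding and the bent edges of a drawing that attains it with at most one bend per edge.
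\end{itemize}
\end{theorem}

The time bound does not include the vertex coordinates, which come from the recursive construction behind Theorem~\ref{th:main}. We also lower the four-slope bound of~\cite{dlm} to three for all but finitely many biconnected graphs.

\begin{corollary}\label{co:biconnected}
A biconnected planar 3-graph has planar slope number greater than three if and only if it is $K_4$ with one edge subdivided once, or $K_{3,3}$ minus an edge, or a triconnected cubic graph whose faces all have length at most five. All these graphs have at most twenty vertices.
\end{corollary}

The proofs have three ingredients. $(i)$~A substitution theorem: in a drawing without equilibrium stresses, the vertices can be replaced by small drawings of subgraphs without changing any slope. $(ii)$~A construction of such drawings for suitable contractions of the input graph. It uses the rectangular drawings of Thomassen~\cite{thomassen} and the idea, from~\cite{rnn}, of collapsing the cycles that obstruct them. $(iii)$~A labeling of the tree of bridges that evaluates all choices of the external face by re-rooting, as is done for orthogonal drawings in~\cite{dlop}.

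Section~\ref{se:prelim} fixes the terminology. Section~\ref{se:key} states the ingredients and derives the two theorems from them. Sections~\ref{se:substitution}, \ref{se:frames}, and~\ref{se:labels} prove the ingredients, and Section~\ref{se:conclusions} lists open problems.

\section{Preliminaries}\label{se:prelim}

Graphs are simple, except that contractions may create parallel edges. A connected 3-graph with at least three vertices is biconnected if and only if it has no bridge. Deleting all bridges of a connected 3-graph leaves components that we call \emph{cores}. A core is a single vertex or a biconnected graph; in the second case it is a \emph{block}. The cores and the bridges form the \emph{core tree}.

\myparagraph{Directions.} Any set of three slopes can be mapped to any other by an orientation-preserving linear map. We use the six \emph{directions}
\[
d_0=(1,0),\quad d_1=(0,1),\quad d_2=(-1,1),\quad d_3=-d_0,\quad d_4=-d_1,\quad d_5=-d_2,
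\]
with indices modulo six. They satisfy $d_{i-1}+d_{i+1}=d_i$. The angle between consecutive directions is one \emph{unit}; it becomes $60^\circ$ when the slopes are mapped to $0^\circ,60^\circ,120^\circ$. A \emph{rotation} is a linear map $d_i\mapsto d_{i+j}$. Unless stated otherwise, a \emph{drawing} of a plane graph is an embedding-preserving planar straight-line drawing whose edges follow these directions. We write $d(v,e)$ for the direction in which the edge $e$ leaves the vertex~$v$.

\myparagraph{Good Graphs.} A plane 3-graph is \emph{good} if all its cycles have weight at least six.

\begin{property}\label{pr:good}
A cycle $C$ of weight less than six in a plane 3-graph is the external cycle of a block, or it bounds a triangular internal face of a block and has a bridge attached on its inside.
\end{property}
\begin{proof}
If $C$ is not the external cycle of its block, then by biconnectivity at least two of its vertices have an edge outside $C$, and these have weight two. So $C$ is a triangle whose third vertex has an edge inside $C$. This is the only edge from $C$ to its inside, hence a bridge.
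\end{proof}

\myparagraph{Poles, Parts, and Quotients.} An \emph{$m$-pole} is a connected plane graph with $m$ \emph{rays}, that is, non-crossing curves that run from a vertex to infinity through the external face. Each vertex is incident to at most three edges and rays in total. A pole is good if its graph is good. In a drawing, each ray is a half-line with one of the six directions, and there are no crossings.

A \emph{prescription} assigns pairwise distinct directions to the rays of a pole, respecting their counterclockwise order. A 2-pole is \emph{weak} if both rays leave the same vertex and this vertex also has an edge. The angle between the rays that contains this edge is \emph{occupied}. A prescription is \emph{admissible} unless the pole is weak and its occupied angle is given one unit.

A \emph{part} of a pole is a vertex set $X$ that induces a connected subgraph whose external face contains all edges and rays leaving $X$. Regarding all these as rays turns $X$ into a pole. A part of a good pole is good. Contracting every member of a partition into parts gives a \emph{quotient}. This is again a plane graph with rays, possibly with larger degrees. We identify each vertex of a quotient with its part, and its \emph{degree} counts edges only. A part of a quotient determines a part of the original pole.

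\myparagraph{Rectangular Drawings.} Let $B$ be a biconnected plane 3-graph in which four external vertices of degree two are designated as \emph{corners}. In a \emph{rectangular drawing}, every edge is a horizontal or vertical segment, every face is bounded by a rectangle, and the designated vertices are the corners of the external rectangle. Every other vertex of degree two has two flat angles. A cycle $C$ is \emph{$k$-legged} if exactly $k$ edges outside $C$ have one end on $C$, and none has both ends on $C$. A cycle is \emph{bad} if it is 2-legged and contains at most one corner, or 3-legged and contains no corner.

\begin{theorem}[Thomassen~\cite{thomassen}; see also~\cite{rnn}]\label{th:thomassen}
$B$ has a rectangular drawing if and only if it has no bad cycle.
\end{theorem}

The next lemma is the collapsing step of~\cite{rnn}, in the form that we need.

\begin{lemma}\label{le:collapse}
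$B$ has a quotient with a rectangular drawing, whose four corners are the parts containing the corners of $B$. A corner of $B$ adjacent to another corner forms a part by itself.
\end{lemma}
\begin{proof}
While there is a bad cycle, possibly of length two, contract it together with its inside. If it contained a corner, the new vertex has degree two and becomes that corner. The graph remains bridgeless, with maximum degree three and four corners. Two parallel edges would form a 2-legged cycle without corners, so the final graph is simple and Theorem~\ref{th:thomassen} applies. A cycle through a corner contains both its neighbors. Hence a corner adjacent to another corner is never on a bad cycle.
\end{proof}

\section{Key Ingredients and Proofs of Theorems~\ref{th:main} and~\ref{th:algo}}\label{se:key}

\myparagraph{First ingredient: Substitution.} A \emph{stress} of a drawing assigns a real number $\omega(e)$ to each edge so that
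\[
\sum_{e\ni v}\omega(e)\,d(v,e)=0\qquad\text{for every vertex }v.
\]
Rays do not appear in this sum. The drawing is \emph{stress-free} if its only stress is zero.

\begin{theorem}\label{th:substitution}
Let $\Gamma$ be a stress-free drawing of a quotient of a pole $P$, whose rays have pairwise distinct directions. Suppose that every part has a stress-free drawing with the prescription that $\Gamma$ induces at its vertex. Then $P$ has a stress-free drawing whose rays have the same directions as in~$\Gamma$.
\end{theorem}

\myparagraph{Second ingredient: Frames.} Let $P$ be a pole with a prescription. A \emph{frame} is a stress-free drawing of a quotient of $P$ with at least two vertices, in which the rays have the prescribed directions, and in which every part has at most five rays and receives an admissible prescription.

\begin{theorem}\label{th:frames}
Let $0\le m\le 5$. Every good $m$-pole with at least two vertices has a frame for every admissible prescription.
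\end{theorem}

\myparagraph{Third ingredient: Labeling the core tree.} Let $B$ be a block of a connected planar 3-graph $G$, and let $f$ be a face in some embedding of $B$. Let $w_B(f)$ be the number of vertices of $f$, where those of degree two in $B$ count twice. This is the weight that the boundary of $f$ has in $B$ when $f$ is made external. The block $B$ is \emph{light} if $w_B(f)\le5$ for all faces $f$ of all its embeddings. A vertex of degree two in $B$ is \emph{locked} if $w_B(f)\le5$ for both faces $f$ at this vertex in every embedding of $B$.

The \emph{label} $\beta(R)$ of a core $R$ is the number of blocks $B\ne R$ whose vertex nearest to $R$ is locked, plus one if $R$ is a light block.

\begin{theorem}\label{th:labels}
Let $G\ne K_4$ be a connected $n$-vertex planar 3-graph. The least number of subdivision vertices in a subdivision of $G$ with a good embedding is $\min_R\beta(R)$. An optimal subdivision with at most one new vertex per edge, and a good embedding of it, can be computed in $O(n)$ time.
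\end{theorem}

\myparagraph{Proof of Theorem~\ref{th:main}.} Mapping the slopes to $0^\circ,60^\circ,120^\circ$ shows that (a) implies (b). In a drawing as in (b), a vertex of weight $w$ on a cycle has an interior angle of at least $180^\circ-w\cdot60^\circ$. The turning angles of a simple polygon sum to $360^\circ$, so (b) implies (c).

For the last implication, we claim that every good $m$-pole with $m\le5$ has a stress-free drawing for every admissible prescription. This is clear for a single vertex. A larger pole has a frame by Theorem~\ref{th:frames}. The parts of the frame are good and have fewer vertices, so by induction they have the drawings required by Theorem~\ref{th:substitution}. This proves the claim. The case $m=0$ shows that (c) implies (a) for connected graphs. In general, draw the components separately and shrink each into the face that contains it.\qed

\myparagraph{Proof of Theorem~\ref{th:algo}.} A polyline drawing of $G$ is a straight-line drawing of a subdivision of $G$. So for $G\ne K_4$, statement (ii) follows from Theorems~\ref{th:main} and~\ref{th:labels}. The external cycle of $K_4$ has weight three, and each bend on it adds two. Hence $K_4$ needs two bends, and by Property~\ref{pr:good} one bend on each of two external edges suffices.

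We turn to (i). A planar straight-line drawing of $K_4$ is a triangle with an interior vertex, so $\psn(K_4)=6$. Let $G\ne K_4$ have at least one edge. Then $\psn(G)=1$ exactly when $G$ is a path. Next, $\psn(G)\le2$ exactly when $G$ has an orthogonal drawing without bends. This is decided by the main result of~\cite{dlop}, which computes in $O(n)$ time a bend-minimum orthogonal drawing, over all embeddings, of any planar 3-graph other than $K_4$. Statement (ii) decides whether $\psn(G)\le3$. If this fails, then $n\ge5$, because $K_4$ minus an edge can be drawn as a square with a diagonal. Thus $\psn(G)=4$ by the theorem of~\cite{dlm} quoted in Section~\ref{se:intro}.\qed

\section{First Ingredient: Substitution (Theorem~\ref{th:substitution})}\label{se:substitution}

The proof uses the classical duality between stresses and parallel redrawings; see Whiteley~\cite{whiteley}. Let $p_v$ be the position of a vertex $v$ in $\Gamma$, and let $\Gamma_v$ be the given drawing of its part. For an edge $e$ at $v$, let $a_{v,e}$ be the starting point of the corresponding ray of $\Gamma_v$. We place a copy of $\Gamma_v$ by the map $z\mapsto p_v+\varepsilon(z+\delta_v)$, where $\varepsilon>0$ and $\delta_v\in\mathbb R^2$ are to be chosen.

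The two rays that correspond to an edge $e=uv$ have opposite directions. They lie on a common line if and only if
\begin{equation}\label{eq:align}
\det\bigl(d(v,e),\,\delta_v-\delta_u\bigr)=\det\bigl(d(v,e),\,a_{u,e}-a_{v,e}\bigr).
\end{equation}
The combination of the left-hand sides with coefficients $\omega(e)$ is
\[
\sum_v\det\Bigl(\sum_{e\ni v}\omega(e)\,d(v,e),\ \delta_v\Bigr),
\]
which vanishes identically only if $\omega$ is a stress of $\Gamma$. So the left-hand sides are linearly independent and system~\eqref{eq:align} has a solution, which does not depend on $\varepsilon$. Fix a solution, and replace each pair of aligned rays by the segment between their starting points.

Choose disjoint disks centered at the points $p_v$, each meeting only the edges and rays of $\Gamma$ incident to its center. Outside these disks, the edges and rays of $\Gamma$ are at positive distance from one another; here we use that no two rays have the same direction. Our construction shifts each of them by $O(\varepsilon)$. Hence, for small $\varepsilon$, there is no crossing outside the disks, and inside the disk of $v$ we see exactly the copy of $\Gamma_v$. We have obtained a drawing of $P$.

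Finally, let $\omega$ be a stress of this drawing. When we sum the equilibrium equations over a part, its internal edges cancel. So the values on the edges between different parts form a stress of $\Gamma$, and they vanish. The remaining values form stresses of the drawings $\Gamma_v$, and they vanish too.\qed

\section{Second Ingredient: Frames (Theorem~\ref{th:frames})}\label{se:frames}

In this section $P$ is a good $m$-pole with at least two vertices and $m\le5$, and an admissible prescription is given. It suffices to realize the prescription up to rotation. A drawing of a tree is stress-free, as one sees by removing leaves. For all other frames we use the next lemma.

\begin{lemma}\label{le:convex}
Suppose that the external cycle of a drawing is a convex polygon, that its vertices have degree at most three, and that the edges with no end on it use at most two slopes. Then a stress that vanishes on one external edge is zero. In particular, the drawing is stress-free if some external vertex of degree two is not flat.
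\end{lemma}
\begin{proof}
If the stress vanishes on an external edge at $v$, then at most two other edges meet at $v$, and by convexity they are not parallel. So the stress vanishes on them too. Going around the polygon, it vanishes on all edges with an external end. The remaining edges use two slopes, so the equilibrium holds for each slope separately. The edges of one slope form disjoint paths, and thus their stress is zero.
\end{proof}

\subsection{Bridges}

\begin{lemma}\label{le:bridge}
If some bridge of $P$ has rays on both sides, then $P$ has a frame.
\end{lemma}
\begin{proof}
The two sides $X_1$ and $X_2$ are parts, each with at most $m$ rays including the bridge. We place $X_2$ at the origin and $X_1$ at the point $d$, for a suitable direction $d$.

Let $m=2$, and let $d_i$ and $d_j$ be prescribed at $X_1$ and $X_2$. Since $i\ne j$, the directions $d_i$ and $-d_j$ are at most two units apart. Choose $d$ within one unit of both. Then all four angles have at least two units. When units are drawn as $60^\circ$, the perpendicular bisector of the edge separates the rays.

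Let $m\ge3$. The directions prescribed on the two sides span disjoint intervals in the cyclic order of the six directions. If one side carries only one ray of $P$, call it $X_1$. Otherwise, let $X_1$ be a side whose interval contains at most three directions. Let $d$ be one of the directions prescribed at $X_1$. The edge and the rays at $X_1$ lie in the convex cone spanned by the interval of $X_1$, and the rays at $X_2$ lie outside it. So we have a drawing. Only $X_1$ can be a 2-pole, and then both its angles are flat.
\end{proof}

From now on, no bridge has rays on both sides. Then all rays are attached to one core $B$. If $m=0$, let $B$ be any core with a vertex on the external face. Each bridge with an end in $B$ cuts off a subgraph, which we call a \emph{pendant}. Since $B$ is incident to the external face, every pendant is a part with one ray.

\begin{lemma}\label{le:vertex}
If $B$ is a single vertex, then $P$ has a frame.
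\end{lemma}
\begin{proof}
Contract each pendant, which gives a star. There is at least one pendant, so $m\le2$. If $m=2$, then $P$ is weak, and by admissibility its occupied angle contains a free direction for the edge. If $m\le1$, use any distinct directions in the correct cyclic order.
\end{proof}

In the rest of the section $B$ is a block, so the rays are attached to distinct external vertices of degree two in $B$. We regard every quotient of $B$ as a quotient of $P$, by adding each pendant to the part to which it is attached. As $B$ has no bridge, such a part is weak only if it consists of one vertex of degree two in $B$ and its pendant.

\subsection{Blocks with at least two rays}

\begin{lemma}\label{le:rays}
If $m\ge2$, then $P$ has a frame.
\end{lemma}
\begin{proof}
When we apply Lemma~\ref{le:collapse}, we call the corners $c_1,c_2,c_3,c_4$ and draw them at the top left, bottom left, bottom right, and top right. Some corners will be \emph{dummy} vertices that subdivide an external edge. Each dummy is adjacent to another corner, so both form parts by themselves. Every other corner carries a ray and is therefore not weak.

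\smallskip\noindent\emph{Case 1: $m\in\{4,5\}$.} Up to rotation, the indices of the prescribed directions are, in counterclockwise order,
\[
(2,3,4,1),\quad(2,3,5,1),\quad(2,3,5,0),\quad\text{or}\quad(2,3,5,0,1).
\]
Let $c_1,\dots,c_4$ be the vertices of the first four rays, and apply Lemma~\ref{le:collapse}. The fifth ray, if present, starts on the top side, possibly at a corner, and points upward. All rays lie outside the rectangle and do not cross.

\smallskip\noindent\emph{Case 2: $m=3$.} Up to rotation, the indices are $(2,3,4)$, $(2,3,5)$, $(2,3,0)$, or $(2,4,0)$. Let $c_1,c_2,c_3$ be the vertices of the rays, and let $c_4$ be a dummy on the external edge that follows $c_3$ counterclockwise. Apply Lemma~\ref{le:collapse}, and let $p$ be the neighbor of $c_4$ on the top side. The right side is the single edge $c_3c_4$, so the segment $c_3p$ lies in the rectangular face at this edge. Scale the $x$-axis so that this segment has direction $d_2$, and use it in place of the path $c_3,c_4,p$. Add the rays as in Case~1.

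\smallskip\noindent\emph{Case 3: $m=2$, and the vertices of the rays are not adjacent.} Call them $c_1$ and $c_3$, and let $c_2$ and $c_4$ be dummies on the external edges that follow them counterclockwise. Apply Lemma~\ref{le:collapse}, and stretch the drawing so that its height $h$ exceeds its width. Let $q\ne c_3$ be the neighbor of $c_2$ on the bottom side, and let $p\ne c_1$ be the neighbor of $c_4$ on the top side. Delete the dummies. Move $c_1$ left to abscissa $x(q)-h$, move $c_3$ right to abscissa $x(p)+h$, and draw the parallel segments $c_1q$ and $c_3p$. They cross nothing, because the faces at the left and right sides were rectangles of full height. The ray at $c_1$ can take any of $d_1,d_2,d_3$, and the ray at $c_3$ any of $d_4,d_5,d_0$. This realizes every angle from one to five units.

\smallskip In Cases 1--3, every part has at most four rays, and both angles at a weak part have at least two units.

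\smallskip\noindent\emph{Case 4: $m=2$, and the vertices $s,t$ of the rays are adjacent.} All other vertices form a part $x$, and the quotient is a triangle, say $s,t,x$ in counterclockwise order. Place these at $(0,0)$, $(1,0)$, $(0,1)$. Giving the rays at $(s,t)$ the indices $(2,1)$, $(3,1)$, $(3,0)$, $(4,0)$, or $(4,5)$ realizes every angle. If $x$ were weak with its occupied angle inside the triangle, then $P$ would contain a triangle of weight five. So $x$ receives an admissible prescription.

\smallskip In all four cases the drawing is stress-free by Lemma~\ref{le:convex}.
\end{proof}

\subsection{Blocks with at most one ray}

Now let $m\le1$. All remaining frames have a convex external polygon, so the ray, if any, can be drawn outward from its part. External parts will have degree at most three, hence at most four rays. We therefore ignore the ray in what follows.

Let $K$ be a quotient of $B$ with maximum degree three and external cycle $C$. Give a vertex of $C$ weight one if it has degree three, or if it is weak with its occupied angle inside $C$. Give it weight two otherwise. Let $w(K)$ be the total weight. For $K=B$ these are the weights of $C$ in $P$, so $w(B)\ge6$.

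A \emph{fragment} of $K$ is a chord of $C$, or a component of $K-V(C)$ together with its edges to $C$. Its \emph{feet} are its vertices on $C$. Every fragment has at least two feet, and every vertex of degree three on $C$ is a foot of exactly one fragment. If a fragment is not a chord, its internal vertices form a part, its \emph{body}.

\begin{lemma}\label{le:reduce}
There is a quotient $K$ of $B$ with maximum degree three and $w(K)\ge6$, in which every part with several vertices of $B$ is an external vertex of weight two, and such that one of the following holds.
\begin{itemize}
\item[(a)] $K$ has at most one fragment.
\item[(b)] The external cycle consists of six vertices $v_0,\dots,v_5$ of weight one, and there are two fragments. One has feet $v_0,v_2$ and possibly $v_1$. The other has feet $v_3,v_5$ and possibly $v_4$.
\end{itemize}
\end{lemma}
\begin{proof}
Start with $K=B$, and suppose that there are at least two fragments. By planarity, the feet of different fragments do not interleave along $C$. Fix a foot $v$ of some fragment. Among the other fragments, choose one, $F_1$, whose feet span a shortest subpath $\pi_1$ of $C-v$. Then $\pi_1$ contains no foot of another fragment. Repeating this with a foot of $F_1$ as $v$ gives a second fragment $F_2$ with such a path $\pi_2$. Neither path contains an end of the other, so they are disjoint.

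The vertices of $\pi_i$ and $F_i$ form a part with two leaving edges. Contracting it removes one fragment and replaces $\pi_i$ by a vertex of weight two. If this keeps $w(K)\ge6$ for some $i$, we contract and repeat. Otherwise the weight $a_i$ of $\pi_i$ satisfies $a_i\ge w(K)-3$ for $i=1,2$. Since $a_1+a_2\le w(K)$, we get $w(K)=6$ and $a_1=a_2=3$. The ends of $\pi_i$ are feet, of weight one, so (b) holds.
\end{proof}

Fix such a quotient $K$, with external cycle $C$. Its internal vertices and its vertices of weight one are vertices of $B$, possibly with pendants. Since $P$ is simple and no triangle of $P$ has an edge attached on its inside, we have the following.

\begin{property}\label{pr:small}
Let $u,v$ be the only two feet of a fragment of $K$.
\begin{itemize}
\item[(i)] If the fragment is a chord, then on each of the two paths of $C$ from $u$ to $v$, the inner vertices have total weight at least two.
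\item[(ii)] If $uv$ is an edge of $C$ and the body is weak, then its occupied angle is not inside the triangle that it forms with $u$ and $v$.
\end{itemize}
\end{property}

\begin{lemma}\label{le:wheel}
If $K$ has at most one fragment and $k\le5$ feet, then $P$ has a frame.
\end{lemma}
\begin{proof}
Assign to each vertex $v$ of $C$ an integer $\tau(v)$ between zero and its weight, so that every foot gets one and the total is six. If $k=2$, we choose $\tau$ more carefully. Let $a\le b$ be the total weights of the inner vertices on the two paths between the feet, so $a+b\ge4$. Distribute $\min\{a,2\}$ over the first path and $4-\min\{a,2\}$ over the second.

Hand out the directions $d_0,\dots,d_5$ counterclockwise along $C$, giving $\tau(v)$ consecutive ones to $v$. A vertex that receives only $d_i$ is placed at the point $d_i$. A vertex that receives $d_i$ and $d_{i+1}$ is placed at $d_i+d_{i+1}$, where the extensions of the two neighboring sides of the hexagon $d_0,\dots,d_5$ meet. The result is a convex polygon, and we place the vertices with $\tau(v)=0$ on its sides. If there is a body, place it at the origin and join it to the feet. If there is a chord, then $a\ge2$ by Property~\ref{pr:small}(i), so its ends are opposite points $d_i,d_{i+3}$ and we join them.

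A vertex $v$ of $C$ has an interior angle of $3-\tau(v)$ units and an exterior angle of at least three units. So its prescription is admissible. The body has $k\le5$ rays. If $k=2$, it has an angle of one unit only when $a=0$, and this angle is not occupied by Property~\ref{pr:small}(ii). Since $k\le5$, some vertex of degree two has $\tau(v)>0$, and Lemma~\ref{le:convex} applies.
\end{proof}

\begin{lemma}\label{le:double}
If $K$ satisfies Lemma~\ref{le:reduce}(b), then $P$ has a frame.
\end{lemma}
\begin{proof}
By Property~\ref{pr:small}(i), neither fragment is a chord. Number the $v_i$ counterclockwise. Place the bodies at $x=(0,0)$ and $y=(0,-1)$. Put $v_i=x+d_i$ for $i=0,1,2$ and $v_i=y+d_i$ for $i=3,4,5$; see Figure~\ref{fi:frames}(a). Both angles at every vertex of degree two have at least two units.

If $v_1$ is not a foot, Lemma~\ref{le:convex} applies directly. Otherwise, consider a stress. The external edges leave $v_i$ in the directions $d_{i+2}$ and $d_{i+4}$, and the internal edge leaves it in the direction $d_{i+3}=d_{i+2}+d_{i+4}$. So the external edges at $v_0,v_1,v_2$ have a common value $\lambda$, and the three edges at $x$ have value $-\lambda$. Equilibrium at $x$ gives $0=\lambda(d_0+d_1+d_2)=2\lambda d_1$. Hence $\lambda=0$, and Lemma~\ref{le:convex} applies again.
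\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.6]
\draw (1,0)--(0,1)--(-1,1)--(-1,-1)--(0,-2)--(1,-2)--cycle;
\draw (1,0)--(0,0)--(0,1) (0,0)--(-1,1) (-1,-1)--(0,-1)--(0,-2) (0,-1)--(1,-2);
\foreach \x/\y in {1/0,0/1,-1/1,-1/-1,0/-2,1/-2,0/0,0/-1} \fill (\x,\y) circle (3pt);
\node at (0,-2.8) {(a)};
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=0.6]
\draw (2,0)--(1,1)--(-2,1)--(-2,0)--(0,-2)--(2,-2)--cycle;
\draw (-2,0)--(2,0) (1,0)--(1,1) (-1,0)--(-2,1) (0,-2)--(0,0)--(2,-2);
\foreach \x/\y in {2/0,1/1,-2/1,-2/0,0/-2,2/-2,1/0,-1/0,0/0} \fill (\x,\y) circle (3pt);
\node at (0,-2.8) {(b)};
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=0.6]
\draw (2,0)--(1,1)--(-1,1)--(-1,-1)--(0,-2)--(2,-2)--cycle;
\draw (2,0)--(0,0)--(0,-2) (1,0)--(1,1) (0,-1)--(-1,-1) (-1,1)--(2,-2);
\foreach \x/\y in {2/0,1/1,-1/1,-1/-1,0/-2,2/-2,1/0,0/-1,0/0} \fill (\x,\y) circle (3pt);
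\node at (0.5,-2.8) {(c)};
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=0.36]
\draw (6,0)--(4,2)--(-1,2)--(-1,0)--(2,-3)--(6,-3)--cycle;
\draw (-1,0)--(6,0) (0,0)--(0,1)--(4,1) (4,0)--(4,2) (0,1)--(-1,2) (2,0)--(2,-3) (3,0)--(6,-3);
\foreach \x/\y in {6/0,4/2,-1/2,-1/0,2/-3,6/-3,0/0,0/1,4/1,4/0,2/0,3/0} \fill (\x,\y) circle (5pt);
\node at (2.5,-4.33) {(d)};
\end{tikzpicture}
\caption{(a) The frame of Lemma~\ref{le:double}. (b)--(c) The frames of Lemma~\ref{le:triangles}. (d) The construction of Lemma~\ref{le:hexagon} for the hexagonal prism.}\label{fi:frames}
\end{figure}

\subsection{One fragment with at least six feet}

Suppose that $K$ has a single fragment, with at least six feet. Among the quotients of $K$ that have maximum degree three and at least six external vertices of degree three, let $H$ be one with the fewest vertices. Let $k\ge6$ be the length of its external cycle. An edge cut is \emph{nontrivial} if both its sides have more than one vertex.

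\begin{lemma}\label{le:structure}
$H$ is a simple triconnected cubic graph, and one of the following holds.
\begin{itemize}
\item[(a)] $k=6$, and two external edges lie on triangular faces.
\item[(b)] Some external edge belongs to every nontrivial 3-edge cut.
\end{itemize}
\end{lemma}
\begin{proof}
$H$ has no bridge. It is cubic, since a vertex of degree two could be merged with a neighbor. Every cut with at most three edges is a minimal cut, so its sides are connected and it has zero or two external edges. If it has two, both sides are parts. If it has none, the side that avoids the external cycle is a part, and by the choice of $H$ this side is a single vertex.

A 2-edge cut of $H$ would thus consist of two external edges, and it would also be a cut of $K$. The only fragment of $K$ lies on one side of it. The other side is a path of vertices of degree two, and its parts would have degree two in $H$. So $H$ is 3-edge-connected, hence simple and triconnected. In particular, its external cycle has no chord, and distinct external edges lie on distinct internal faces.

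Let $X$ be a side of a nontrivial 3-edge cut; the cut has two external edges. If $X$ had only one external vertex $v$, at most two edges would leave $X\setminus\{v\}$. If $X$ had five or more, we could contract the other side. So each side has between two and four external vertices, and therefore at least $\max\{2,k-4\}$. If $X$ has exactly two, the rest of $X$ is cut off by three internal edges. It is then a single vertex, and $X$ is a triangular face.

Associate with each nontrivial 3-edge cut its pair of external edges. In the dual graph, the cut is a triangle through the external face. Two such triangles with disjoint pairs share no other vertex, so by planarity the pairs do not alternate along the external cycle.

If two pairs are disjoint, they cut off two disjoint arcs of the external cycle, and at least two external vertices lie on neither arc. So $2\max\{2,k-4\}+2\le k$. If three pairs have the form $\{e,e'\},\{e',e''\},\{e'',e\}$, then $3\max\{2,k-4\}\le k$. In both cases $k=6$ and each of these arcs has two vertices, which gives (a). Otherwise the pairs intersect pairwise and no three form a triangle. Then they have a common element, which gives (b).
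\end{proof}

In the next two lemmas every part has degree three or four, so no part is weak.

\begin{lemma}\label{le:triangles}
If $H$ satisfies Lemma~\ref{le:structure}(a), then $P$ has a frame.
\end{lemma}
\begin{proof}
The two triangles are vertex-disjoint, since otherwise they would share an edge and $H$ would have a 2-edge cut. Number the external vertices $v_0,\dots,v_5$ counterclockwise so that the triangles are $v_0v_1x$ and $v_jv_{j+1}y$, with $j\in\{2,3\}$. As $H$ is triconnected, its internal vertices induce a connected graph, in which $x$ and $y$ are leaves. The other internal vertices form a part $o$ with four leaving edges: to $x$, to $y$, and to the two remaining external vertices.

Put $o=(0,0)$, $x=(1,0)$, $v_0=(2,0)$, $v_1=(1,1)$, $v_4=(0,-2)$, $v_5=(2,-2)$, and
\[
\begin{array}{llll}
y=(-1,0),& v_2=(-2,1),& v_3=(-2,0)&\text{if }j=2,\\
y=(0,-1),& v_2=(-1,1),& v_3=(-1,-1)&\text{if }j=3.
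\end{array}
\]
These are the drawings in Figure~\ref{fi:frames}(b)--(c). The edge $xv_1$ is the only non-horizontal edge at $x$. So every stress vanishes on it, and then on the external edges at $v_1$. Lemma~\ref{le:convex} applies.
\end{proof}

In the last case we surround the internal vertices by a hexagon with an internal edge at each corner. Such a hexagon closes up only if the internal drawing satisfies one linear equation. We choose the internal drawing so that it can be stretched to correct an error of either sign.

\begin{lemma}\label{le:hexagon}
If $H$ satisfies Lemma~\ref{le:structure}(b), then $P$ has a frame.
\end{lemma}
\begin{proof}
Let $\ell=k-1\ge5$. Number the external vertices $v_0,\dots,v_\ell$ counterclockwise so that $v_1v_2$ belongs to every nontrivial 3-edge cut. Let $u_i$ be the internal neighbor of $v_i$; these need not be distinct. Let $H'$ be $H$ without the edges $v_0v_1$ and $v_2v_3$, with corners $v_0,v_1,v_2,v_3$.

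\smallskip\noindent\emph{Step 1: $H'$ has a rectangular drawing.} The graph $H'$ is connected. A bridge of $H'$ would form, with the two deleted edges, a nontrivial 3-edge cut of $H$ that does not contain $v_1v_2$. So $H'$ is biconnected.

Suppose that $H'$ has a bad cycle, and let $X$ be the set of vertices on or inside it. Each corner is an end of exactly one deleted edge, so at most three edges of $H$ leave $X$. They form a nontrivial 3-edge cut, so $X$ contains exactly one of $v_1$ and $v_2$. But these are adjacent external vertices of degree two in $H'$, and a cycle through one contains the other. Hence there is no bad cycle, and Theorem~\ref{th:thomassen} applies.

\smallskip\noindent\emph{Step 2: the internal vertices.} Draw $H'$ with $v_0,v_1,v_2,v_3$ at the bottom right, top right, top left, and bottom left. The top side is the edge $v_1v_2$, and the bottom side is the path $v_3,v_4,\dots,v_\ell,v_0$. Every edge $u_iv_i$ is vertical. Writing $u_i=(x_i,y_i)$, we have
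\[
x_2=x_3<x_4<\dots<x_\ell<x_0=x_1 .
\]
Delete all the $v_i$ and call the remaining drawing $W$. Its leftmost vertices form a vertical path from $u_3$ up to $u_2$, possibly a single vertex, and each of them has one horizontal edge to the right. We may move this path to the left by any amount. Likewise, we may move the vertical path from $u_0$ to $u_1$ to the right. One of these two moves achieves
\begin{equation}\label{eq:close}
(x_1-x_\ell)-(x_4-x_2)=y_0+y_\ell-y_2-y_3 .
\end{equation}

Draw a half-line $h_i$ from each $u_i$, with direction $d_i$ for $i\le3$, direction $d_4$ for $4\le i<\ell$, and direction $d_5$ for $i=\ell$. The vertical half-lines extend the deleted edges $u_iv_i$. The half-line $h_0$ runs to the right of $W$, while $h_2$ and $h_3$ run to its left and diverge. For $h_\ell$, note that the internal face of $H'$ at $v_0$ is a rectangle with top right corner $u_0$ and with $u_\ell$ on its left side. So the open quadrant $\{x>x_\ell,\ y<y_0\}$ avoids $W$ and the other half-lines, and it contains $h_\ell\setminus\{u_\ell\}$. Hence there are no crossings, and the cyclic order at each $u_i$ is as in $H$.

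\smallskip\noindent\emph{Step 3: the external cycle.} For a large number $T$, let
\[
a=x_2+y_2-T,\qquad b=x_1-y_0+T,\qquad c=a+y_3-x_4,
\]
and put
\[
v_0=(b,y_0),\quad v_1=(x_1,T),\quad v_2=(a,T),\quad v_3=(a,y_3),\quad v_\ell=(b,c),
\]
and $v_i=(x_i,c)$ for $4\le i<\ell$. Each $v_i$ lies on $h_i$. For $i=\ell$ this says that $b+c=x_\ell+y_\ell$, which is~\eqref{eq:close}; the other cases are immediate. The points $v_0,v_1,v_2,v_3,v_4,v_\ell$ span a convex hexagon whose sides have directions $d_2,d_3,d_4,d_5,d_0,d_1$, and the other $v_i$ lie in order on its bottom side. For large $T$ the hexagon contains $W$ in its interior. Cutting each $h_i$ at $v_i$ gives a drawing of $H$; see Figure~\ref{fi:frames}(d).

\smallskip\noindent\emph{Step 4: stresses.} Consider the path that runs vertically from $u_3$ to $u_2$ and then along $u_2v_2$. Except at $v_2$, every other edge at a vertex of this path is horizontal. Equilibrium in the $y$-coordinate, applied from $u_3$ upward, shows that every stress vanishes on the path. It then vanishes on the external edges at $v_2$. Since $W$ uses two slopes, Lemma~\ref{le:convex} applies.
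\end{proof}

\subsection{Proof of Theorem~\ref{th:frames}}

By Lemmas~\ref{le:bridge} and~\ref{le:vertex}, we may assume that no bridge has rays on both sides and that $B$ is a block. Lemma~\ref{le:rays} covers $m\ge2$. For $m\le1$, take the quotient $K$ of Lemma~\ref{le:reduce}. If $K$ has two fragments, use Lemma~\ref{le:double}. If it has at most one fragment and at most five feet, use Lemma~\ref{le:wheel}. Otherwise, use Lemma~\ref{le:structure} followed by Lemma~\ref{le:triangles} or Lemma~\ref{le:hexagon}.\qed

\section{Third Ingredient: Labeling the Core Tree (Theorem~\ref{th:labels})}\label{se:labels}

Locked vertices and light blocks are defined in terms of all embeddings of a block. We first show that each can be recognized in constant time once the blocks are known.

\subsection{Locked vertices and light blocks}

\begin{lemma}\label{le:locked}
Let $c$ be a vertex of degree two in a block $B$, with neighbors $x,y$ in $B$. Then $c$ is locked if and only if $x$ and $y$ have two further common neighbors $a,b$, both of degree three in $B$. In this case $w_B(f)=5$ for both faces $f$ at $c$ in every embedding.
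\end{lemma}
\begin{proof}
Let $c$ be locked and fix an embedding. The block is not a cycle, since a face of a cycle has $w_B\ge6$. Each face at $c$ is the triangle $c,x,y$ or a quadrilateral $c,x,a,y$ in which $x,a,y$ have degree three. The two faces have different boundaries, so one is such a quadrilateral. If $x$ and $y$ were adjacent, the third edge at $a$ would be a bridge. So the other face is a quadrilateral $c,x,b,y$ of the same kind, with $b\ne a$.

Conversely, the five vertices span a $K_{2,3}$, and the rest of $B$ is attached to it only by the third edges at $a$ and $b$. As $B$ has no bridge, the rest is connected and joins $a$ to $b$. In every embedding it therefore lies in the face $x,a,y,b$ of the $K_{2,3}$. So the faces at $c$ are $c,x,a,y$ and $c,x,b,y$.
\end{proof}

\begin{lemma}\label{le:light}
The light blocks are exactly the graphs listed in Corollary~\ref{co:biconnected}. They have at most twenty vertices, and each of them except $K_4$ has a face with $w_B\ge4$.
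\end{lemma}
\begin{proof}
Let $B$ be light. Suppose first that it has a vertex $c$ of degree two. Then $c$ is locked; let $x,y,a,b$ be as in Lemma~\ref{le:locked}. If $a$ and $b$ are adjacent, $B$ is $K_4$ with one edge subdivided. Otherwise, let $s$ and $t$ be their third neighbors. If $s=t$, this vertex has degree two because $B$ has no bridge, and $B$ is $K_{3,3}$ minus an edge. If $s\ne t$, one face contains $s,a,x,b,t$ and another contains $s,a,y,b,t$. As $B$ is light, these faces have no further vertex and $s$ has degree three. Then $s$ and $t$ are joined by two edges, which is impossible. In every embedding, the two graphs found have face values $5,5,3,3$ and $5,5,5,5$, so they are light.

Suppose next that $B$ is cubic and has a 2-edge cut. Each of the two faces at the cut contains a path with at least two vertices from each side. Since $B$ is simple, on each side one of the two paths has at least three vertices. After flipping one side if necessary, some face has length at least six. So a light cubic block is triconnected. Its faces then do not depend on the embedding, and it is light exactly when all of them have length at most five. Euler's formula gives $\sum_f(6-|f|)=12$, so there are at most twelve faces and at most twenty vertices. All faces are triangles only for $K_4$.
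\end{proof}

By Property~\ref{pr:good}, a biconnected planar 3-graph has a good embedding if and only if it is not light. So Theorem~\ref{th:main} and Lemma~\ref{le:light} prove Corollary~\ref{co:biconnected}.

\subsection{Proof of Theorem~\ref{th:labels}}

\myparagraph{Lower bound.} Consider a good embedding of a subdivision of $G$, and let $R$ be a core with a vertex on the external face. For every block $B\ne R$, the core $R$ lies outside $B$. Hence the vertex of $B$ nearest to $R$ is on the external cycle of $B$. If this vertex is locked, the cycle has weight at most five in $G$, so it contains a subdivision vertex. The same holds for the external cycle of $R$ if $R$ is light. The blocks are disjoint, so there are at least $\beta(R)$ subdivision vertices.

\myparagraph{Upper bound.} Let $R$ be any core. Embed each block $B\ne R$ with its vertex $c$ nearest to $R$ on the external face $f$. If $c$ is not locked, we can have $w_B(f)\ge6$. Otherwise $w_B(f)=5$, and we subdivide one edge of $f$, which adds two. If $R$ is a block, embed it with an external face of value at least six if possible. Otherwise $R$ is light, and $R\ne K_4$ because $G\ne K_4$. We then choose an external face of value at least four and subdivide one of its edges. We have added $\beta(R)$ vertices.

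Assemble the embeddings along the core tree rooted at $R$. The bridge from a block to its parent lies in the external face of the block. A bridge from a vertex $v$ of a block $B$ to a child is placed, with the whole subtree of the child, in the external face of $B$ if $v$ is external. Otherwise it is placed in a non-triangular face of $B$ at $v$. Such a face exists, since both faces at a vertex of degree two are triangles only if $B$ is a triangle. At single-vertex cores the cyclic order is arbitrary. No bridge is attached on the inside of the external cycle of a block or inside a triangular internal face of a block. So the embedding is good by Property~\ref{pr:good}.

\myparagraph{Running time.} The core tree and an embedding of each block take $O(n)$ time. By Lemmas~\ref{le:locked} and~\ref{le:light}, so does finding all locked vertices and light blocks. One traversal gives the label of one core. If a bridge $vv'$ joins the cores $R\ni v$ and $R'\ni v'$, then moving the root from $R$ to $R'$ affects only the contributions of these two cores:
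\[
\beta(R')=\beta(R)-[R\text{ light}]+[R'\text{ light}]-[v'\text{ locked}]+[v\text{ locked}],
\]
where a bracket is one if its statement holds and zero otherwise. A second traversal thus gives all labels. The proof of Lemma~\ref{le:locked} shows that an unlocked vertex of degree two lies on a face with $w_B\ge6$ in every embedding. A root block with more than twenty vertices also has such a face in every embedding. Indeed, if it has $n_2$ vertices of degree two and $n_3$ of degree three, then it has $2+n_3/2$ faces and $\sum_f(6-w_B(f))=12-4n_2$. If all terms were positive, we would get $n_3+8n_2\le20$. For a smaller root block we try all embeddings. Hence the construction above takes $O(n)$ time.\qed

\medskip
The labels also give an explicit description of the graphs that need more than three slopes.

\begin{corollary}
A connected planar 3-graph $G$ has $\psn(G)>3$ if and only if it has a light block, or two distinct blocks such that the vertex of each that is nearest to the other is locked.
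\end{corollary}
\begin{proof}
The statement holds for $K_4$. For other graphs, $\psn(G)>3$ means that all labels are positive. A light block contributes to every label, since all its vertices of degree two are locked. Of two blocks as in the statement, at least one contributes to each label. Suppose now that neither configuration occurs. For each locked vertex incident to a bridge, consider the subtree of the core tree on its own side of that bridge. Any two of these subtrees intersect. By the Helly property of subtrees they share a core $R$, and $\beta(R)=0$.
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

For plane 3-graphs, the angle sum of a cycle of length at most five is the only obstruction to a drawing with three slopes. As a result, the planar slope number of connected planar graphs is computable in linear time for maximum degree three, whereas it is NP-hard for maximum degree four. Three questions remain.

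\begin{enumerate}
\item Our drawings can be given rational coordinates, but each level of substitution shrinks the parts. Does every good plane 3-graph have a three-slope grid drawing of polynomial area, and can coordinates be computed in linear time? Trade-offs between slopes and area for drawings with bends are studied in~\cite{bkkp}.
\item With a fixed embedding, Theorem~\ref{th:main} decides whether three slopes suffice. What is the complexity of finding the least number of slopes for a plane 3-graph that is not good?
\item Three slopes allow vertices of degree up to six. Can embedding-preserving three-slope drawability be tested in polynomial time for maximum degree four?
\end{enumerate}

\end{document}
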